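\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hb}{\overline{H}}

\title{Khovanov homology modulo four and spanning disks for links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the reduced Khovanov homology of a link lies in a single quantum grading modulo four, then every component bounds a disk meeting each other component at most once. We deduce that the link is a connected sum of Hopf links, provided that it has at most four components, or its linking numbers are non-negative, or its linking graph has no cycle of length three or four. No bound on the rank is assumed. The main step is a non-vanishing theorem for differentials of length one in link Floer homology, which holds for arbitrary links.
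\end{abstract}

\section{Introduction}

All homology groups below have coefficients in $\ff=\zz/2$.

Let $L=K_1\cup\dots\cup K_\ell\subset S^3$ be a link, and let $\Khr(L)$ be its reduced Khovanov homology. Over $\ff$, this does not depend on which component carries the basepoint. Its quantum gradings are all congruent modulo $2$, so they fall into two residue classes modulo $4$.

\begin{defn}
The link $L$ has \emph{a single parity} if $\Khr(L)$ is supported in just one of these two classes.
\end{defn}

This property does not depend on the orientation, and it is preserved by mirroring. The Hopf link has it, since its quantum gradings differ by $4$. So does every \emph{tree of unknots}, by which we mean an iterated connected sum of Hopf links, the unknot included. Split links never have it. A \emph{forest of unknots} is a split union of trees.

In \cite{KM}, Kronheimer and Mrowka related Khovanov homology to traceless $SU(2)$ representations of the link group. In \cite{Gong}, Gong studied this relation for bundles with non-trivial $w_2$, together with the binary dihedral representations that send every meridian to the circle $Je^{I\theta}$. Up to conjugacy, these are exactly the representations fixed by the involution that changes the sign of every meridian, and their number is governed by $\det(L)$. Khovanov homology has an analogous involution, acting by opposite signs on the two residue classes, whose Lefschetz number is $\pm\det(L)$. We ask when that involution can be a scalar.

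For knots, Cheng \cite[Corollary 1.3]{Cheng} recently showed that only the unknot has a single parity. This is the topological half of the proof in \cite{Cheng} that every non-trivial knot has $2$-torsion in Khovanov homology, as conjectured by Shumakovitch \cite{Shu}. It combines Nahm's spectral sequence \cite{Nahm} with a theorem of Wang, quoted in \cite[Proposition 2.6]{Cheng}, that knot Floer homology is non-zero in the next-to-top Alexander grading. For fibered knots, that theorem is due to Baldwin and Vela-Vick \cite{BVV}.

For links, non-vanishing in the next-to-top grading gives no contradiction, because it holds for the Hopf link. We prove the following.

\begin{thm}\label{disks}
If $L$ has a single parity, then each component of $L$ bounds an embedded disk which meets every other component transversely in at most one point.
\end{thm}

In particular, every component is unknotted, and every two-component sublink is a Hopf link or an unlink. Xie and Zhang \cite{XZ} found such disks as a step in showing that the links with Khovanov homology of minimal rank are the forests of unknots. Minimal rank passes to sublinks. Our hypothesis gives no evident bound on the rank, and is not known to pass to sublinks.

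The \emph{linking graph} of $L$ has one vertex for each component and one edge for each pair of components with non-zero linking number.

\begin{thm}\label{trees}
Suppose that $L$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $L$ has at most four components;
\item[(b)] $L$ can be oriented so that all linking numbers are non-negative;
\item[(c)] the linking graph of $L$ has no cycle of length three or four.
\end{itemize}
Then $L$ has a single parity if and only if it is a tree of unknots.
\end{thm}

For arbitrary links, this gives:

\begin{cor}\label{forests}
A link is a forest of unknots if and only if each of its non-split sublinks has a single parity.
\end{cor}

The Jones polynomial alone does not give Theorem \ref{trees}. Replace each component of the Hopf link by three untwisted parallel copies. Up to a unit, the Jones polynomial of the result is $([16]+4[8]+4[4])/[2]$, where $[n]=(q^n-q^{-n})/(q-q^{-1})$. All of its exponents are congruent modulo $4$, yet by (b) the homology occupies both residue classes.

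Both theorems come from a statement about Floer homology. Let $H_{\{1\}}(L)$ be the reduced unoriented link Floer homology of $L$ with distinguished component $K_1$. It carries operators $\Phi$ and $\Psi$, which count holomorphic disks passing once over a basepoint of $K_1$. We recall the definitions in Section \ref{floer}.

\begin{thm}\label{arrows}
Let $L$ be any link. If $\Phi=\Psi=0$ on $H_{\{1\}}(L)$, then $K_1$ bounds a disk which meets every other component at most once.
\end{thm}

The proof compares $L$ with the links obtained by cutting a minimal Seifert surface along arcs. The idea that a vanishing first differential forces the comparison maps to split is taken from the work of Gujral and Wang \cite{GW} on Khovanov homology.

These results fall short of a complete classification. We have not removed the conditions in Theorem \ref{trees}, and we describe the first remaining case at the end of the paper. Nor do we prove Shumakovitch's conjecture for links: we do not extend the algebraic half of Cheng's argument, which derives a single parity from the absence of torsion.

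\section{Link Floer homology and parity}\label{floer}

Orient $L$. Let $CFL(L)$ be the link Floer complex of a Heegaard diagram with basepoints $w_i,z_i$ on each $K_i$. It is a finitely generated free complex over $\ff[U_1,V_1,\dots,U_\ell,V_\ell]$, in which a disk has weight $\prod U_i^{n_{w_i}}V_i^{n_{z_i}}$. Setting all the variables to zero and taking homology gives $\HFL(L)$.

We normalize the Alexander gradings $A_1,\dots,A_\ell$ so that $\HFL(L)$ is symmetric about the origin. The variables $U_i$ and $V_i$ have $A_i$-degrees $-1$ and $+1$, and preserve the other Alexander gradings.

\begin{defn}
For a non-empty set $J\subset\{1,\dots,\ell\}$, let $C_J(L)$ be obtained from $CFL(L)$ by setting
\[U_j=V_j=0 \quad (j\in J),\qquad U_k=V_k=X_k\quad (k\notin J).\]
Its homology $H_J(L)$ is a module over $\ff[X_k:k\notin J]$, and is graded by the $A_j$ with $j\in J$.
\end{defn}

For $k\notin J$, there is a short exact sequence
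\begin{equation}\label{ses}
0\to C_J(L)\xrightarrow{\ X_k\ }C_J(L)\to C_{J\cup\{k\}}(L)\to0.
\end{equation}

\begin{lemma}\label{support}
$H_J(L)$ is non-zero in grading $(s_j)_{j\in J}$ if and only if $\HFL(L)$ has a non-zero homogeneous class with $A_j=s_j$ for all $j\in J$.
\end{lemma}
\begin{proof}
After cancelling the constant terms of the differential, $CFL(L)$ has a basis given by a homogeneous basis of $\HFL(L)$. If there is no such class, the relevant summand of $C_J(L)$ is then zero. Conversely, if this summand is acyclic, then by repeated use of \eqref{ses} it remains acyclic when all the $X_k$ are set to zero.
\end{proof}

We will use two results of Ozsv\'ath and Szab\'o. Let $K\subset L$ be a sublink with $k$ components, and let $A_K$ be the sum of its Alexander gradings. Our Seifert surfaces for $K$ have no closed components and are transverse to $L\setminus K$. For such a surface $S$, put
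\[c(S)=\tfrac12\big(k-\chi(S)+|S\cap(L\setminus K)|\big).\]
The first result is the detection of the Thurston norm \cite[Theorem 1.1]{OS2}, in the form
\begin{equation}\label{norm}
\max\{A_K(x): 0\ne x\in\HFL(L)\text{ homogeneous}\}=\min_S c(S).
\end{equation}
The cited theorem excludes split unknotted components, but adding one changes neither side of \eqref{norm}.

The second result concerns the sublink $L_J=\bigcup_{j\in J}K_j$, and follows from the spectral sequence for removing components \cite[Proposition 7.1]{OS1} and symmetry.

\begin{lemma}\label{sublink}
If $\HFL(L_J)$ is non-zero in grading $(s_j)_{j\in J}$, then $\HFL(L)$ has a non-zero homogeneous class with $A_j=s_j+\frac12\lk(K_j,L\setminus L_J)$ for all $j\in J$.
\end{lemma}

\subsection{The operators $\Phi$ and $\Psi$}

Let $R=\ff[X_2,\dots,X_\ell]$. By a \emph{complex over $R[U,V]$} we mean a finitely generated free complex $C$ with a grading $A$ preserved by the differential, in which $U$, $V$ and $X_k$ have degrees $-1$, $+1$ and $0$. Write $\Hb(C)$ for the homology of $C/(U,V)$, and $\Hb_s(C)$ for its part with $A=s$.

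The operators $\Phi$ and $\Psi$ on $\Hb(C)$ are the connecting maps of the sequences
\begin{gather}
0\to C/(U,V)\xrightarrow{\ U\ }C/(U^2,V)\to C/(U,V)\to0,\label{Useq}\\
0\to C/(U,V)\xrightarrow{\ V\ }C/(U,V^2)\to C/(U,V)\to0.\label{Vseq}
\end{gather}
Thus they are induced by the coefficients of $U$ and $V$ in the differential.

Our main example is the complex $C(L)$ obtained from $CFL(L)$ by putting $U_1=U$, $V_1=V$, and $U_k=V_k=X_k$ for $k\geq2$. It has $\Hb(C(L))=H_{\{1\}}(L)$.

The sum $A_1+\dots+A_\ell$ descends to a relative $\zz/2$ grading on $H_{\{1\}}(L)$, in which every $X_k$ is odd. We call this grading the \emph{parity}. It is tied to Khovanov homology as follows.

\begin{thm}[Nahm {\cite[Theorem 1.2 and Corollary 11.17]{Nahm}}]\label{nahm}
There is a spectral sequence from the reduced Khovanov homology of the mirror of $L$ to $H_{\{1\}}(L)$, under which the relative grading $q/2$ modulo $2$ descends to the parity.
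\end{thm}

The operators $\Phi$ and $\Psi$ reverse the parity. We therefore have:

\begin{cor}\label{vanish}
If $L$ has a single parity, then $\Phi=\Psi=0$ on $H_{\{1\}}(L)$, whichever component is labelled $K_1$.
\end{cor}

\subsection{A splitting lemma}

The following lemma is the only place where we use the vanishing of $\Phi$ and $\Psi$.

\begin{lemma}\label{split}
Let $C$ and $C'$ be complexes over $R[U,V]$. Let $f_\pm:C\to C'$ and $g_\pm:C'\to C$ be chain maps of degree $\pm\frac12$ with
\[g_-f_-\simeq U,\qquad g_+f_+\simeq V.\]
Suppose that $\Phi=\Psi=0$ on $\Hb(C)$, and that $\Hb_{m+1/2}(C')=0$. Then
\[g_+:\Hb_{m-1/2}(C')\to\Hb_m(C)\ \text{ is surjective, and }\ f_-:\Hb_m(C)\to\Hb_{m-1/2}(C')\ \text{ is injective.}\]
\end{lemma}
\begin{proof}
For $C$, the sequences \eqref{Useq} and \eqref{Vseq} induce short exact sequences on homology. Let $p\in\Hb_m(C)$.

Lift $p$ to a class $\tilde p$ of degree $m$ in the homology of $C/(U,V^2)$. The reduction of $f_+\tilde p$ modulo $V$ lies in $\Hb_{m+1/2}(C')=0$. Hence $f_+\tilde p=Vy$ for some $y\in\Hb_{m-1/2}(C')$, where $V$ denotes the first map of \eqref{Vseq}. Then
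\[Vg_+y=g_+f_+\tilde p=Vp.\]
Since this map $V$ is injective on $\Hb(C)$, we get $g_+y=p$.

Now suppose that $f_-p=0$, and lift $p$ instead to a class $\tilde p$ of degree $m$ in the homology of $C/(U^2,V)$. Then $f_-\tilde p=Uy$ with $y\in\Hb_{m+1/2}(C')=0$. So $Up=g_-f_-\tilde p=0$, and therefore $p=0$.
\end{proof}

\section{Crossing changes and bands}

We shall apply Lemma \ref{split} to two local moves. For each of them, we also need to identify the composite $f_-g_+$.

\subsection{Crossing changes}

The maps for a crossing change are due to Alishahi and Eftekhary \cite{AE} for knots, and to Alishahi, Gorsky and Liu \cite{AGL} in the form stated here.

\begin{propn}[\cite{AGL}]\label{crossing}
Suppose that $L$ and $L'$ differ by one crossing change, of either sign, between distinct components $K_j$ and $K_k$. There are homogeneous chain maps
\[f_\pm:CFL(L)\to CFL(L'),\qquad g_\pm:CFL(L')\to CFL(L)\]
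of $A_j$-degree $\pm\frac12$ which preserve $A_i$ for $i\neq j,k$. They satisfy $g_-f_-\simeq U_j$ and $g_+f_+\simeq V_j$. Each of the four composites $g_\pm f_\mp$ and $f_\pm g_\mp$ is homotopic to $U_k$ or to $V_k$.
\end{propn}

These maps count triangles in a diagram where one curve is replaced by another meeting it in four points. The two curves cut out four bigons, each containing one of $w_j,z_j,w_k,z_k$. Consecutive intersection points give maps in opposite directions, and their composite is the variable of the bigon between them.

Let $S$ be a Seifert surface for $K_j$. Let $a\subset S$ be an embedded arc from $K_j$ to a point of $S\cap K_k$, otherwise disjoint from $L$. Removing a neighborhood of $a$ from $S$ pulls $K_j$ through $K_k$. We call this \emph{the crossing change along $a$}. It lowers $c(S)$ by $\frac12$.

\begin{lemma}\label{Xzero}
Let $j\in J$ and $k\notin J$, and let $S$ be a Seifert surface for $K_j$ which meets $K_k$. Then $X_k$ acts by zero on the part of $H_J(L)$ with $A_j=c(S)$.
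\end{lemma}
\begin{proof}
Let $L'$ be the result of the crossing change along an arc in $S$ ending on $K_k$. On $H_J(L)$ we have $X_k=g_-f_+$. On the part in question, this map factors through the part of $H_J(L')$ with $A_j=c(S)+\frac12$, which is zero by \eqref{norm} and Lemma \ref{support}.
\end{proof}

\subsection{Bands}

For bands it is simplest to use grid diagrams \cite{MOS,MOST}. Let $\GG$ be a toroidal grid diagram for a link $K\cup K_2\cup\dots\cup K_\ell$, where the sublink $K$ may now be disconnected.

Assign a variable $t_p$ to each square $p$, and let $\partial$ count empty rectangles, each weighted by the product of the variables it covers. The terms of $\partial^2$ cancel in pairs, except for one term for each row and each column. Thus
\begin{equation}\label{curvature}
\partial^2=\sum_{\text{rows }\rho}\ \prod_{p\in\rho}t_p+\sum_{\text{columns }\kappa}\ \prod_{p\in\kappa}t_p.
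\end{equation}

Let $C(\GG)$ be the complex over $R[U,V]$ given by the following specialization. We put $t_p=U$ at the $O$ markings of $K$, and $t_p=V$ at the $X$ markings of $K$. We put $t_p=X_k$ at all markings of $K_k$, and $t_p=1$ elsewhere. We grade it by
\begin{equation}\label{gridA}
A(x)=\mathcal J\big(x-\tfrac12(\mathbb X+\mathbb O),\ \mathbb X_K-\mathbb O_K\big).
\end{equation}
Here $\mathcal J$ is bilinear. On two points of a planar fundamental domain, it equals $\frac12$ if one lies strictly northeast of the other, and $0$ otherwise. This is the Alexander grading of \cite{MOST} with its constant term omitted, which makes it symmetric about zero.

Suppose that $K$ has $k$ components and $n$ markings of each kind. Adding two basepoints to a component doubles the Floer complex, and the maps between the two copies are differences of variables belonging to that component \cite{Zemke}. These differences vanish under our specialization. So $C(\GG)$ is homotopy equivalent to a direct sum of copies of the corresponding specialization of $CFL$, with $A$ shifted by amounts ranging from $-\frac12(n-k)$ to $\frac12(n-k)$. By \eqref{norm} and Lemma \ref{support}, the top grading of $\Hb(C(\GG))$ is therefore
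\begin{equation}\label{gridtop}
\min_S\ \tfrac12\big(n-\chi(S)+|S\cap(K_2\cup\dots\cup K_\ell)|\big),
\end{equation}
where $S$ runs over the Seifert surfaces for $K$.

Write $\partial_p$ for the derivative of $\partial$ with respect to $t_p$, specialized as above. If the row and the column of $p$ both belong to $K$, then differentiating \eqref{curvature} shows that $\partial_p$ is a chain map. Also $\partial_p^2=0$, because $\partial$ has degree at most one in $t_p$ and the right side of \eqref{curvature} has no $t_p^2$ term.

An \emph{exchange} moves two $O$ markings of $K$ from one diagonal of a $2\times2$ block to the other, the block containing no further markings. It performs an oriented band move on $K$, and every oriented band move can be represented in this way \cite[Chapter 8]{OSS}. Several disjoint bands can be represented in one diagram: shrink each band into a small ball, put it in the standard local position there, and then make the rest of the link rectilinear.

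\begin{lemma}\label{band}
Suppose that $\GG$ and $\GG'$ differ by an exchange, and write $\partial$ and $\partial'$ for their differentials. Let $p$ and $p'$ be the squares in the upper row of the block that are marked in $\GG$ and $\GG'$ respectively. There are chain maps $f_\pm:C(\GG)\to C(\GG')$ and $g_\pm:C(\GG')\to C(\GG)$ of degree $\pm\frac12$ with $g_-f_-=U$ and $g_+f_+\simeq V$, and with
\[g_-f_+\equiv\partial_{p'},\qquad f_-g_+\equiv\partial'_p\pmod U.\]
\end{lemma}
\begin{proof}
For a generator $x$, let $\epsilon(x)$ be $1$ if $x$ contains the center of the block, and $0$ otherwise. We use this convention when the markings of $\GG$ are in the northwest and southeast squares. In the other case, replace $\epsilon$ by $1-\epsilon$.

If a rectangle from $x$ to $y$ has $U$-exponent $e$ in $\GG$ and $e'$ in $\GG'$, then comparing its multiplicities in the four squares gives
\begin{equation}\label{corner}
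e'-e=\epsilon(x)-\epsilon(y).
\end{equation}
Hence
\[f_-(x)=U^{1-\epsilon(x)}x,\qquad g_-(x)=U^{\epsilon(x)}x\]
are chain maps whose composites in both orders equal $U$. These are the usual saddle maps of \cite{Sarkar,OSS}. Formula \eqref{gridA} gives $A'(x)=A(x)-\epsilon(x)+\frac12$, so both have degree $-\frac12$.

Put $D=\partial_p$ and $D'=\partial'_{p'}$. These are chain maps of degree $1$ and square zero. The maps $UD$ and $\partial'_p$ both count the rectangles covering $p$, with the weights of $\GG$ and $\GG'$ respectively. So \eqref{corner} gives $Uf_-D=\partial'_pf_-$. Composing with $g_-$ and cancelling $U$, and then arguing in the same way for $p'$, we find
\[f_-Dg_-=\partial'_p,\qquad g_-D'f_-=\partial_{p'}.\]

Now define chain maps of degree $+\frac12$ by
\[f_+=D'f_-+f_-D,\qquad g_+=Dg_-+g_-D'.\]
Then $g_-f_+=\partial_{p'}+UD$ and $f_-g_+=\partial'_p+UD'$. Since $D^2=D'^2=0$, we also have
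\[g_+f_+=\partial_p\partial_{p'}+\partial_{p'}\partial_p.\]
Differentiate \eqref{curvature} with respect to both $t_p$ and $t_{p'}$. The left side is this commutator plus a null-homotopic map. On the right, only the row containing $p$ and $p'$ contributes, and it specializes to $V$. Thus $g_+f_+\simeq V$.
\end{proof}

When a band joins two different components, the operator produced by Lemma \ref{band} does not depend on the band:

\begin{lemma}\label{independent}
Suppose that $K$ has two components. Let $p$ and $r$ be unmarked squares, each of which lies in a row of one of these components and a column of the other. Then $\partial_p=\partial_r$ on $\Hb(C(\GG))$.
\end{lemma}
\begin{proof}
Regard rows and columns as vertices of a graph, and squares as its edges. The markings of each link component connect all the rows and columns of that component. We can therefore add markings of $K$ to $p+r$ to obtain a mod $2$ sum of squares $Z$ meeting every row and column an even number of times. Any such $Z$ is a sum of $2\times2$ blocks.

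For a single block, the count that gave \eqref{corner} shows that $\sum t_s\partial_s$, summed over its four squares $s$, is the commutator of $\partial$ with the map $x\mapsto\epsilon(x)x$. Hence $\sum_{s\in Z}t_s\partial_s$ is null-homotopic. Modulo $(U,V)$, this sum is $\partial_p+\partial_r$.
\end{proof}

\section{Spanning disks}

\begin{proof}[Proof of Theorem \ref{arrows}]
Choose a Seifert surface $S$ for $K_1$ that minimizes $c(S)$. It is connected.

We first show that $S$ is a disk. Suppose that it has positive genus. Then it contains disjoint properly embedded arcs $a$ and $b$, missing the other components, such that cutting along $a$ gives a connected surface $S^a$ with two boundary components, and $b$ joins these two components. Let $S^{ab}$ be the result of cutting along both arcs. Let $L^a$ and $L^{ab}$ be obtained from $L$ by replacing $K_1$ with $\partial S^a$ and $\partial S^{ab}$.

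Each of $L$ and $L^{ab}$ is obtained from $L^a$ by a band joining the two components of $\partial S^a$, and these two bands are disjoint. Choose a grid diagram $\GG^a$ for $L^a$ in which both are exchanges, yielding diagrams $\GG$ and $\GG^{ab}$. Let $m$ be the top grading of $\Hb(C(\GG))$. Each cut raises the Euler characteristic by one, so by \eqref{gridtop} the top gradings for $\GG^a$ and $\GG^{ab}$ are at most $m-\frac12$ and $m-1$. Put
\[Q=\Hb_{m-1/2}(C(\GG^a)).\]

The complex $C(\GG)$ is equivalent to a sum of shifted copies of $C(L)$, so $\Phi=\Psi=0$ for it. Apply Lemmas \ref{split} and \ref{band} to the pair $(\GG,\GG^a)$. The composite $f_-g_+$ on $Q$ is a surjection onto the non-zero group $\Hb_m(C(\GG))$ followed by an injection. Hence $\partial_p\neq0$ on $Q$, for an unmarked square $p$ in the first block of $\GG^a$.

Now apply Lemma \ref{band} to the pair $(\GG^a,\GG^{ab})$. For an unmarked square $r$ in the second block, the map $\partial_r=g_-f_+$ on $Q$ factors through $\Hb_m(C(\GG^{ab}))=0$. Hence $\partial_r=0$ on $Q$. This contradicts Lemma \ref{independent}, so $S$ is a disk.

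Next, suppose that some component $K_v$ meets $S$ at least twice. Let $L'$ be obtained by the crossing change along an arc in $S$ ending on $K_v$, and let $S'$ be the resulting disk. By \eqref{norm} and Lemma \ref{support}, $H_{\{1\}}(L)$ is non-zero in grading $c(S)$, while $H_{\{1\}}(L')$ vanishes above grading $c(S')=c(S)-\frac12$.

Lemma \ref{split} and Proposition \ref{crossing} now show that $X_v=f_-g_+$ is non-zero on $H_{\{1\}}(L')$ in grading $c(S')$. But $K_v$ still meets $S'$, which contradicts Lemma \ref{Xzero}.
\end{proof}

Theorem \ref{disks} follows from Theorem \ref{arrows} and Corollary \ref{vanish}.

\section{Cycles in the linking graph}

In this section, we assume that each component $K_j$ bounds a disk $D_j$ meeting every other component at most once. Then $D_j$ meets precisely the neighbors of $K_j$ in the linking graph. If $d_j$ is the number of these neighbors, then $c(D_j)=d_j/2$.

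\begin{lemma}\label{acyclic}
If the linking graph has no cycles, then $L$ is a forest of unknots.
\end{lemma}
\begin{proof}
Some $d_j$ is at most one. The disk $D_j$ exhibits $K_j$ as a split unknot or as a meridian of another component. Delete $K_j$ and use induction.
\end{proof}

\begin{lemma}\label{clasp}
Keeping $D_1$ fixed, we may choose each other $D_j$ so that $D_1\cap D_j$ is a single arc if $K_j$ is a neighbor of $K_1$, and is empty otherwise.
\end{lemma}
\begin{proof}
In general position, $D_1\cap D_j$ consists of circles together with one arc if the two components are neighbors. That arc runs from $K_1\cap D_j$ to $K_j\cap D_1$, so it lies outside every circle in both disks.

Take a circle that is innermost on $D_1$, bounding $E\subset D_1$ and $E'\subset D_j$. Every other component meets the sphere $E\cup E'$ an even number of times, and meets each half at most once. So $E$ and $E'$ meet the same components. Replacing $E'$ by a parallel copy of $E$ reduces the number of circles and preserves the defining property of $D_j$.
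\end{proof}

We can now give the obstruction to a cycle.

\begin{propn}\label{cycle}
Suppose that $K_1,\dots,K_r$, with $r\geq2$, form an induced path in the linking graph, and that a further component $K_v$ is a neighbor of both $K_1$ and $K_r$. Suppose also that $L$ can be oriented so that
\[\lk(K_j,K_k)\geq0\qquad\text{whenever } j\leq r<k.\]
Then $L$ does not have a single parity.
\end{propn}
\begin{proof}
Fix such an orientation, and suppose that $L$ has a single parity.

Among $K_2,\dots,K_r$, only $K_2$ is a neighbor of $K_1$. By Lemma \ref{clasp}, we can therefore find an arc in $D_1$ from $K_1$ to $K_v$ which avoids $D_2,\dots,D_r$. Let $L'$ be the result of the crossing change along this arc. In $L'$, the first component bounds a disk $D_1'$ with $c(D_1')=(d_1-1)/2$, which still meets $K_2$. The disks $D_2,\dots,D_r$ are unchanged, and meet $L'$ exactly as they meet $L$.

For $1\leq i\leq r$, let $P_i$ be the part of $H_{\{1,\dots,i\}}(L)$ in grading
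\[\big(d_1/2,\ d_2/2,\ \dots,\ d_i/2\big),\]
and let $Q_i$ be the part of $H_{\{1,\dots,i\}}(L')$ in grading
\[\big((d_1-1)/2,\ d_2/2,\ \dots,\ d_i/2\big).\]
Proposition \ref{crossing} gives maps $g_+:Q_i\to P_i$ and $f_-:P_i\to Q_i$ with $f_-g_+=X_v$. We claim that $g_+$ is surjective and $f_-$ is injective for every $i$.

For $i=1$, this follows from Lemma \ref{split} and Corollary \ref{vanish}. Suppose that it holds for some $i<r$. In both links, $K_{i+1}$ meets the disk bounded by the $i$th component. By Lemma \ref{Xzero}, $X_{i+1}$ acts by zero on both $P_i$ and $Q_i$. So \eqref{ses} gives short exact sequences
\[0\to P_i\to P\to P_i\to0,\qquad 0\to Q_i\to Q\to Q_i\to0,\]
where $P$ and $Q$ are defined like $P_{i+1}$ and $Q_{i+1}$, but with no condition on $A_{i+1}$. The maps $g_+$ and $f_-$ are maps of these sequences. By the five lemma, $g_+:Q\to P$ is surjective and $f_-:P\to Q$ is injective. Both preserve $A_{i+1}$, so the claim holds for $i+1$.

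It follows that $X_v$ has rank $\dim P_r$ on $Q_r$. Since $K_v$ meets $D_r$, Lemma \ref{Xzero} says that this rank is zero. Thus $P_r=0$.

On the other hand, put $J=\{1,\dots,r\}$. By the proof of Lemma \ref{acyclic}, $L_J$ is a connected sum of Hopf links along the path. If $e_j$ is the degree of $K_j$ in this path, then $\HFL(L_J)$ has Euler characteristic
\[\pm\prod_{j\in J}\big(t_j^{1/2}-t_j^{-1/2}\big)^{e_j},\]
so it is non-zero in grading $(e_j/2)_{j\in J}$. Our choice of orientation gives $\lk(K_j,L\setminus L_J)=d_j-e_j$. Lemmas \ref{sublink} and \ref{support} now show that $P_r\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Trees of unknots have a single parity, because $\Khr$ takes connected sums to tensor products.

Conversely, suppose that $L$ has a single parity. Then $L$ is non-split, and Theorem \ref{disks} provides the disks $D_j$. By Lemma \ref{acyclic}, it suffices to show that the linking graph has no cycle. Suppose that it has one. Deleting a vertex $K_v$ from a shortest cycle leaves an induced path $K_1,\dots,K_r$. We check that the cycle and the vertex can be chosen so that Proposition \ref{cycle} applies.

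In case (b), this is immediate.

In case (c), the cycle has length at least five. A component outside it has at most one neighbor on it, since otherwise there would be a shorter cycle. Orient the cycle so that $K_1$ and $K_r$ link $K_v$ positively, and then orient each remaining component so that it links the path non-negatively.

In case (a), if there are no triangles then the graph is a $4$-cycle, and the same choice works. Otherwise, define the sign of a triangle to be the product of its three linking numbers. There is an edge which lies in a triangle, and all of whose triangles have the same sign. Indeed, unless the graph is complete on four vertices, some edge lies in exactly one triangle. If it is complete on four vertices, two of its four triangles have the same sign, and we take their common edge.

Label the ends of this edge $K_1$ and $K_2$. The product $\lk(K_1,K_k)\lk(K_2,K_k)$ is the same for all common neighbors $K_k$. Orient $K_2$ to make it positive. Each remaining component can then be oriented to link both $K_1$ and $K_2$ non-negatively.
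\end{proof}

\begin{proof}[Proof of Corollary \ref{forests}]
Every non-split sublink of a forest of unknots is a tree of unknots, and so has a single parity.

For the converse, we may treat the non-split pieces of the link separately, and so assume that Theorem \ref{disks} applies. If the linking graph had a cycle, the components on a shortest cycle would form a non-split sublink satisfying (a) or (c). This sublink is not a tree of unknots, so by Theorem \ref{trees} it would not have a single parity. Hence there is no cycle, and Lemma \ref{acyclic} completes the proof.
\end{proof}

We expect Theorem \ref{trees} to hold for all links. Any counterexample must have the disks of Theorem \ref{disks}. By Proposition \ref{cycle}, each edge of its linking graph that lies in a triangle must also lie in triangles of both signs. A smallest pattern that our argument does not exclude has five pairwise linked components, with linking number $+1$ along the sides of a pentagon and $-1$ along its diagonals. For that pattern, Lemma \ref{sublink} no longer shows that $P_r$ is non-zero.

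\end{document}
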